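\documentclass[10pt,onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Asymptotically Optimal Spectral Packings on Grassmann Manifolds and Noncoherent MIMO Communications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies packings of $p$-planes in $n$-space whose smallest principal angle is as large as possible. For a large code, the Rankin (Welch) bound says that the cosine of this angle is essentially at least $\sqrt{p/n}$. Only polynomially many planes can meet the bound exactly, and random planes miss it by a factor that tends to $2$ as $n/p$ grows. We prove that the bound is nevertheless attained within a factor $1+\eps$ by codes of stretched-exponential size $\exp(p^{\gamma})$. This holds over the real and complex fields, whenever $n/p$ is large or slightly above an integer $m\ge2$, and $n/p$ is at most a small power of $p$. For every other fixed ratio above $2$, we show that any distance achievable by arbitrarily many planes is achievable by stretched-exponentially many, up to $\eps$ in the distance and the ratio. A converse shows that $p$ must grow at least like the logarithm of the code size. The main tool is a concatenation theorem for Grassmannian codes. As an application, the best worst-case noise margin of unitary space-time codes is determined asymptotically in the same range.
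\end{abstract}

\section{Introduction}

Let $\mathbb{L}$ be $\mathbb{R}$ or $\C$, and let $\G_{n,p}(\mathbb{L})$ denote the Grassmann manifold of $p$-planes in $\mathbb{L}^n$. Packings on this manifold serve as signal sets for noncoherent Multiple-Input Multiple-Output (MIMO) channels \cite{HM}, as codebooks for finite-rate feedback \cite{DLR}, and as dictionaries for block-sparse recovery \cite{EKB}. Dai, Liu and Rider \cite{DLR} computed the volume of small chordal balls for arbitrary $n$ and $p$, and obtained Gilbert--Varshamov and Hamming bounds for small distances. The present paper concerns the largest distances. There, for the distance that governs worst-case performance, optimal codes turn out to be far better than volume estimates suggest.

We identify a plane with its orthogonal projection, and write $\|\cdot\|$ for the operator norm and $[K]=\{1,\dots,K\}$. If $\theta_{\min}$ is the smallest principal angle between $P$ and $Q$, their \emph{coherence} is
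\[
\nu(P,Q)\triangleq\|PQ\|=\cos\theta_{\min},
\]
and their \emph{spectral distance} is $\sin\theta_{\min}$ \cite{DHST}. The coherence $\nu(\mathcal C)$ of a code $\mathcal C$, also called its block coherence, is the maximum over pairs of distinct codewords. The packing problem asks for
\[
\nu^*(n,p,K)\triangleq\min\{\nu(\mathcal C):\ \mathcal C\subset\G_{n,p}(\mathbb L),\ |\mathcal C|=K\}.
\]
Any two planes intersect nontrivially if $n<2p$, so we assume $n\ge2p$.

Two standard estimates frame the problem. The \emph{Rankin} bound \cite{LS,CHS,DHST}, which is Welch's bound when $p=1$, gives
\begin{equation}\label{eq:rankin}
\nu^*(n,p,K)^2\ \ge\ \frac{Kp-n}{n(K-1)},\qquad\text{and hence}\qquad \nu^*(n,p,K)^2\ \ge\ \frac pn-\frac1K .
\end{equation}
On the other hand, if $p/n\to\alpha\in(0,1/2]$, two independent uniformly distributed planes satisfy \cite{Wachter,Collins}
\begin{equation}\label{eq:random}
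\nu(P,Q)\ \to\ 2\sqrt{\alpha(1-\alpha)}\qquad\text{in probability}.
\end{equation}
For a coherence threshold below this value, the region excluded by a single codeword has measure tending to one. The Gilbert--Varshamov bound then gives nothing. No such gap occurs for the chordal distance, where random planes nearly meet the Rankin bound \cite{Bodmann}.

Earlier work on this gap is as follows. Equality in the first bound of (\ref{eq:rankin}) forces the planes to be equi-isoclinic, and therefore $K\le n^2-p^2+1$; see \cite{LS,DHST}, and \cite{FIJM,IO} for recent constructions and bounds. When $n=2p$, Radon--Hurwitz theory sharpens this to $K\le2\log_2p+4$ \cite{LS,FGI}. The closest work to ours is that of Calderbank, Thompson and Xie \cite{CTX}. They reach coherence $\sqrt{p/n}$ with $(n/p)^2$ planes by Kronecker products, and they bound the coherence of polynomially many random planes by a larger constant multiple of $\sqrt{p/n}$. Farkas, Kaniewski and Nayak \cite{FKN} show that arbitrarily many mutually unbiased measurements with $m$ outcomes exist when the dimension may grow. This gives codes of unbounded size with $n=mp$ and coherence $1/\sqrt m$. For $n=2p$, nearly orthogonal vectors in a Clifford algebra, as used in \cite{CRSV}, give polynomially many planes with coherence near $1/\sqrt2$. To our knowledge, every previously known code within a factor close to one of (\ref{eq:rankin}) has size polynomial in $n$.

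This paper shows that the Rankin bound, and not the random value, is the correct answer for far larger codes. Theorem~\ref{thm:main} constructs $K$ planes with coherence at most $(1+\eps)/\sqrt m$ whenever
\[
n\ge(1+\eps)mp\qquad\text{and}\qquad p\ge\big(m\lceil\ln K\rceil\big)^{A(\eps)} .
\]
Thus planes of dimension polylogarithmic in $K$ suffice. Theorem~\ref{thm:transfer} treats arbitrary ratios $n/p$, and Theorem~\ref{thm:converse} shows that logarithmic dimension is necessary. The constants are large, so these results describe fundamental limits and are not practical designs. They do not cover the case $n=mp$ exactly.

\section{Concatenated Codes in the $\G_{n,p}(\C)$}\label{sec:concat}

Suppose that a very good code with only $N$ codewords is available. One would like to assign each of $K\gg N$ messages a color in $[N]$ and use the codeword of that color. Two messages then share a color, and the coherence is one. We avoid this by letting the color be the outcome of a measurement that depends on the message. The measurements are built from a large code of ordinary quality. For any two messages they almost commute and almost never give the same color, and these statements hold in operator norm. The terminology is borrowed from Forney's concatenated codes \cite{Forney}.

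Fix integers $\lambda\ge1$ and $q\ge2$, and put $N=\lambda q$ and $k=3\lambda$. The construction has two ingredients.
\begin{itemize}
\item The \emph{outer code} consists of projections $\Pi_x$, $x\in[K]$, on a space $\mathcal A$. Each has rank $(\dim\mathcal A)/q$, and $\|\Pi_x\Pi_y\|\le\delta$ for $x\ne y$.
\item The \emph{inner code} consists of projections $F_{x,c}$, $x\in[K]$, $c\in[N]$, on a space $\mathcal B$. Each has rank $\alpha\dim\mathcal B$. For some $\nu_0\le\nu_1$ and all $x\ne y$,
\[
\|F_{x,c}F_{y,c'}\|\le\nu_0\quad(c\ne c'),\qquad \|F_{x,c}F_{y,c}\|\le\nu_1 .
\]
\end{itemize}
For $S\subset[N]$, let $E_x^S$ be the projection on $\mathcal A^{\otimes N}$ whose $\ell$th tensor factor is $\Pi_x$ if $\ell\in S$ and $I-\Pi_x$ otherwise. For fixed $x$, these projections are mutually orthogonal. Define
\begin{equation}\label{eq:concat}
P_x\triangleq\sum_{1\le|S|\le k}E_x^S\otimes F_{x,\min S},
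\end{equation}
which acts on the space $\mathcal A^{\otimes N}\otimes\mathcal B$ of dimension $n_0$.

The following theorem shows that these $K$ planes inherit nearly the relative dimension and the coherence $\nu_0$ of the inner code.

\begin{thm}\label{thm:concat}
Assume $12\lambda\delta\le1$. The $P_x$ are projections of a common rank $p_0\ge(1-2e^{-\lambda})\alpha n_0$, and
\begin{equation}\label{eq:concatbound}
\|P_xP_y\|\le\nu_0+24\lambda\delta\,\nu_1\qquad(x\ne y).
\end{equation}
\end{thm}

\begin{IEEEproof}
\emph{Rank.} The summands of (\ref{eq:concat}) are mutually orthogonal projections. The normalized trace of $E_x^S$ is $q^{-|S|}(1-1/q)^{N-|S|}$. Hence $p_0=\alpha n_0\Pr(1\le B\le3\lambda)$, where $B$ is binomial with parameters $N$ and $1/q$. We have $\Pr(B=0)\le e^{-\lambda}$ and
\[
\Pr(B>3\lambda)\le e^{-3\lambda}\,\mathrm E\,e^{B}\le e^{-3\lambda+(e-1)\lambda}\le e^{-\lambda}.
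\]
This proves the rank estimate.

\emph{A common block decomposition.} Fix $x\ne y$. Let $R$ be the projection onto the sum of the ranges of $\Pi_x$ and $\Pi_y$. It commutes with both. We claim that
\begin{equation}\label{eq:both}
\|\Pi_x\Pi_y\|\le\delta\qquad\text{and}\qquad\|(R-\Pi_x)(R-\Pi_y)\|\le\delta .
\end{equation}
The first inequality is the hypothesis. For the second, choose principal vectors $\mathbf u_i$ of $\Pi_x$ and $\mathbf v_i$ of $\Pi_y$. Since $|\mathbf u_i^\dagger\mathbf v_i|\le\delta<1$, the range of $R$ is the orthogonal sum of the two-dimensional spaces $\mathrm{span}(\mathbf u_i,\mathbf v_i)$. In each of them, $R-\Pi_x$ and $R-\Pi_y$ project onto the lines perpendicular to $\mathbf u_i$ and to $\mathbf v_i$. These lines make the same angle as the lines through $\mathbf u_i$ and $\mathbf v_i$, which proves (\ref{eq:both}).

For $T\subset[N]$, let $R^T$ be the projection on $\mathcal A^{\otimes N}$ with factor $R$ at the positions in $T$ and $I-R$ elsewhere. The $R^T$ are mutually orthogonal, sum to the identity, and commute with every $E_x^S$ and $E_y^{S'}$. Therefore
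\[
\|P_xP_y\|=\max_T\|M_T\|,\qquad M_T\triangleq(R^T\otimes I)P_xP_y .
\]
Fix $T$ and put $t=|T|$. Since $(I-R)\Pi_x=(I-R)\Pi_y=0$, only subsets of $T$ contribute:
\begin{equation}\label{eq:MT}
M_T=\sum_{\substack{S,S'\subset T\\1\le|S|,|S'|\le k}}R^TE_x^SE_y^{S'}\otimes F_{x,\min S}F_{y,\min S'} .
\end{equation}

\emph{Grouping the terms.} For a pair $(S,S')$ in (\ref{eq:MT}), let $D$ be the set of positions of $T$ that lie in both of $S,S'$ or in neither. At such a position the tensor factor of $R^TE_x^SE_y^{S'}$ is one of the two products in (\ref{eq:both}). All other factors have norm at most one. Hence
\[
\|R^TE_x^SE_y^{S'}\|\le\delta^{|D|}.
\]
Let $M_{T,D}$ be the sum of the terms of (\ref{eq:MT}) with a given $D$. In this sum $S$ and $S'$ determine each other, because $S'$ is the symmetric difference of $T\setminus S$ and $D$. The term indexed by $(S,S')$ maps the range of $E_y^{S'}\otimes I$ into the range of $E_x^S\otimes I$, and it vanishes on the orthogonal complement of the former. Different terms thus have orthogonal domains and orthogonal ranges. So $\|M_{T,D}\|$ is the largest norm of a single term.

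If $D=\emptyset$, then $S$ and $S'$ are disjoint and nonempty, so $\min S\ne\min S'$. We obtain
\[
\|M_{T,\emptyset}\|\le\nu_0,\qquad \|M_{T,D}\|\le\delta^{|D|}\nu_1\quad(D\ne\emptyset).
\]
Moreover $D\supset T\setminus(S\cup S')$, so $M_{T,D}=0$ unless $|D|\ge t-2k$.

\emph{Summation.} If $t\le4k$, then $4k\delta=12\lambda\delta\le1$ gives
\[
\|M_T\|\le\nu_0+\nu_1\big((1+\delta)^{t}-1\big)\le\nu_0+\nu_1\big(e^{4k\delta}-1\big)\le\nu_0+8k\delta\,\nu_1 .
\]
If $t>4k$, only sizes $j=|D|>t/2$ occur, and for these $\binom tj\le2^t\le4^j$. Since $\delta\le1/12$,
\[
\|M_T\|\le\nu_1\sum_{j\ge1}(4\delta)^j\le6\delta\,\nu_1 .
\]
Both bounds are at most the right side of (\ref{eq:concatbound}).
\end{IEEEproof}

\begin{example}
If the outer planes are mutually orthogonal, all the $E_x^S$ commute and the bound is $\nu_0$. This is an ordinary randomized coloring, and it forces $K\le q$. The gain in Theorem~\ref{thm:concat} comes from allowing $\delta$ of order $q^{-1/2}$. The outer code can then have size exponential in $\dim\mathcal A$, while $q$ and $N$ stay fixed.
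\end{example}

\begin{example}
Any code $\{F_1,\dots,F_N\}$ of coherence $\nu_0$ is an inner code, with $F_{x,c}=F_c$ and $\nu_1=1$. Letting the inner planes depend on $x$ can reduce $\nu_1$ to a constant multiple of $\nu_0$. The error in (\ref{eq:concatbound}) is then a relative error, which is needed when $n/p$ is large.
\end{example}

\section{Packing Bounds}\label{sec:bounds}

This section applies Theorem~\ref{thm:concat} to the packing problem. The main result is the following.

\begin{thm}\label{thm:main}
For $0<\eps\le1/4$ there is a number $A=A(\eps)=O(\eps^{-2}\ln^4(1/\eps))$ with the following property. Let $m\ge2$ and $K\ge2$ be integers, and suppose that
\[
n\ge(1+\eps)mp,\qquad p\ge\big(m\lceil\ln K\rceil\big)^{A}.
\]
Then, for both $\mathbb L=\mathbb R$ and $\mathbb L=\C$,
\[
\nu^*(n,p,K)\le\frac{1+\eps}{\sqrt m}.
\]
\end{thm}

Together with the Rankin bound, this determines the optimal coherence.

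\begin{cor}\label{cor:tight}
Let $0<\eps\le1/4$ and $\rho=n/p$. Suppose that $\rho\ge3/\eps$, or that $(1+\eps)m\le\rho\le(1+2\eps)m$ for some integer $m\ge2$. Then, for every $K$ with $\rho/\eps\le K\le\exp\big(p^{1/A}/(2\rho)\big)$,
\[
(1-\eps)\sqrt{\frac pn}\ \le\ \nu^*(n,p,K)\ \le\ (1+\eps)^2\sqrt{\frac pn}.
\]
\end{cor}

\begin{IEEEproof}
If $\rho\ge3/\eps$, then $m=\lfloor\rho/(1+\eps)\rfloor$ is at least $(1+\eps)/\eps$. Hence $\rho<(1+\eps)(m+1)\le(1+2\eps)m$, and the second hypothesis holds. The lower bound follows from (\ref{eq:rankin}). For the upper bound, $m\lceil\ln K\rceil\le2\rho\ln K\le p^{1/A}$, so Theorem~\ref{thm:main} applies. Finally, $1/m\le(1+\eps)^2/\rho$.
\end{IEEEproof}

The proof of Theorem~\ref{thm:main} uses three lemmas. The first is a standard net argument \cite{Vershynin}, and supplies all the randomness that is needed.

\begin{lem}\label{lem:random}
Let $K\ge2$, $d\ge1$ and $r\ge\ln K$ be integers. There are $r\times r$ unitary matrices $U_{x,j}$, $x\in[K]$, $j\in\mathbb Z_d$, such that
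\[
\Big\|\sum_{j\in\mathbb Z_d}U_{x,j}^\dagger U_{y,j}\Big\|\le7\sqrt d\qquad(x\ne y).
\]
\end{lem}

\begin{IEEEproof}
Draw the matrices independently from the Haar measure. Fix $x\ne y$ and unit vectors $\mathbf u,\mathbf v\in\C^r$. The variables $\xi_j=\mathrm{Re}\,\mathbf u^\dagger U_{x,j}^\dagger U_{y,j}\mathbf v$ are independent. Each is distributed as one coordinate of a uniform unit vector in $\mathbb R^{2r}$. Its odd moments vanish and $\mathrm E\,\xi_j^{2i}\le(2i-1)!!/(2r)^i$, so $\mathrm E\,e^{s\xi_j}\le e^{s^2/(4r)}$. Chernoff's bound gives
\[
\Pr\Big(\sum_j\xi_j\ge\tfrac72\sqrt d\Big)\le e^{-49r/4}.
\]
The unit sphere of $\C^r$ has a $1/4$-net with at most $9^{2r}$ points. For any matrix $M$, the norm $\|M\|$ is at most twice the maximum of $\mathrm{Re}\,\mathbf u^\dagger M\mathbf v$ over pairs from this net. The probability that the conclusion fails is therefore at most
\[
K^2\,9^{4r}e^{-49r/4}\le e^{(2+4\ln9-49/4)r}<1 .
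\]
\end{IEEEproof}

The second lemma gives the inner code. It starts from the familiar chain of clock and shift matrices \cite{FK}, whose eigenspaces are mutually unbiased measurements in the sense of \cite{FKN}. Each shift is then twisted in a way that depends on the message and preserves the commutation relations between different colors.

\begin{lem}\label{lem:inner}
Let $m\ge2$, $N\ge1$, $K\ge2$ and $r\ge\ln K$ be integers. There are projections $F_{x,c}$, $x\in[K]$, $c\in[N]$, on $(\C^{mr})^{\otimes N}$, each of rank $(mr)^N/m$, such that
\[
\|F_{x,c}F_{y,c'}\|=\frac1{\sqrt m}\quad(c\ne c',\ \text{all }x,y),\qquad
\|F_{x,c}F_{y,c}\|\le\frac7{\sqrt m}\quad(x\ne y).
\]
\end{lem}

\begin{IEEEproof}
Take $U_{x,j}$ from Lemma~\ref{lem:random} with $d=m$. Let $\omega=e^{2\pi i/m}$, and let $\mathbf e_j$, $j\in\mathbb Z_m$, be the standard basis of $\C^m$. On $\C^m\otimes\C^r$ define the unitary operators
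\[
Z=\sum_j\omega^j\mathbf e_j\mathbf e_j^\dagger\otimes I,\qquad
T_x=\sum_j\mathbf e_{j+1}\mathbf e_j^\dagger\otimes U_{x,j+1}U_{x,j}^\dagger .
\]
They satisfy $Z^m=T_x^m=I$ and $ZT_x=\omega T_xZ$. The eigenspace of $T_x$ for the eigenvalue $\omega^s$ is the range of the isometry
\[
B_{x,s}=\frac1{\sqrt m}\sum_j\omega^{-sj}\mathbf e_j\otimes U_{x,j}.
\]
By Lemma~\ref{lem:random}, $\|B_{x,s}^\dagger B_{y,s}\|\le7/\sqrt m$ for $x\ne y$. Put
\[
W_{x,c}=Z^{\otimes(c-1)}\otimes T_x\otimes I^{\otimes(N-c)},\qquad
F_{x,c}=\frac1m\sum_{j=0}^{m-1}W_{x,c}^{\,j}.
\]
Then $F_{x,c}$ is the projection onto the fixed space of $W_{x,c}$.

Decompose the first $c-1$ factors into eigenspaces of $Z^{\otimes(c-1)}$. This decomposition does not depend on $x$. On the part with eigenvalue $\omega^{-s}$, the projection $F_{x,c}$ acts as $I\otimes B_{x,s}B_{x,s}^\dagger\otimes I$. This gives the rank and the bound for equal colors.

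Now let $c<c'$. The operators $W_{x,c}$ and $W_{y,c'}$ commute in every factor except the $c$th, where they act as $T_x$ and $Z$. Hence $W_{y,c'}W_{x,c}=\omega W_{x,c}W_{y,c'}$. It follows that $W_{y,c'}^{\,j}$ maps the fixed space of $W_{x,c}$ to its eigenspace for $\omega^{-j}$. So $F_{x,c}W_{y,c'}^{\,j}F_{x,c}=0$ for $0<j<m$, and
\[
F_{x,c}F_{y,c'}F_{x,c}=\frac1mF_{x,c}.
\]
Taking norms completes the proof.
\end{IEEEproof}

The third lemma passes from one pair of dimensions to all larger ones, and to both fields.

\begin{lem}\label{lem:pad}
Suppose that $\G_{n_0,p_0}(\C)$ contains a code of size $K$ and coherence $\nu<1$. If $n\ge(n_0/p_0)p+2n_0$, then $\nu^*(n,p,K)\le\nu$ for both fields.
\end{lem}

\begin{IEEEproof}
For $\mathbb L=\C$, replace each plane by the direct sum of $\lceil p/p_0\rceil$ copies of itself. This preserves the coherence and uses at most $(n_0/p_0)p+n_0$ ambient dimensions. Choose a $p$-plane inside each sum and embed in $\C^n$. Neither step increases the coherence, and the planes remain distinct because $\nu<1$.

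For $\mathbb L=\mathbb R$, first regard the code as a subset of $\G_{2n_0,2p_0}(\mathbb R)$. The real inner product is the real part of the complex one, so the coherence does not increase. Then argue in the same way.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Choose
\begin{equation}\label{eq:params}
\lambda=\Big\lceil\ln\frac6\eps\Big\rceil,\qquad
q=\Big\lceil\Big(\frac{1176\lambda}{\eps}\Big)^2\Big\rceil,\qquad
N=\lambda q,\qquad r=\lceil\ln K\rceil .
\end{equation}
Apply Lemma~\ref{lem:random} with $d=q$, and let $\Pi_x$ be the projection onto the range of the isometry $q^{-1/2}\sum_j\mathbf e_j\otimes U_{x,j}$ from $\C^r$ to $\C^{qr}$. This is an outer code with
\[
\delta=\frac7{\sqrt q}\le\frac{\eps}{168\lambda}.
\]
Take the inner code of Lemma~\ref{lem:inner}, for which $\alpha=1/m$, $\nu_0=1/\sqrt m$ and $\nu_1=7/\sqrt m$. Theorem~\ref{thm:concat} gives $K$ planes in dimension $n_0=(qmr^2)^N$ whose coherence is at most
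\[
\frac{1+168\lambda\delta}{\sqrt m}\le\frac{1+\eps}{\sqrt m}<1 .
\]
Their dimension is $p_0\ge(1-\eps/3)n_0/m$, so $n_0/p_0\le(1+\eps/2)m$.

Set $A=N(2+\log_2q)+\log_2(2/\eps)$, which has the stated order. Since $mr\ge2$,
\[
p\ge(mr)^A\ge\frac2\eps\,q^N(mr)^{2N}\ge\frac{2n_0}\eps .
\]
Consequently
\[
\frac{n_0}{p_0}\,p+2n_0\le\Big(1+\frac\eps2\Big)mp+\eps p\le(1+\eps)mp\le n,
\]
and Lemma~\ref{lem:pad} applies.
\end{IEEEproof}

Corollary~\ref{cor:tight} leaves out bounded ratios that are not near an integer. For such ratios, concatenation reduces the problem to one in which the dimension is unrestricted. For real $\rho\ge2$, define
\[
\nu_\infty(\rho)\triangleq\lim_{N\to\infty}\ \inf\big\{\nu(\mathcal C):\ \mathcal C\subset\G_{n',p'}(\C),\ |\mathcal C|=N,\ n'\le\rho p'\big\},
\]
where the infimum runs over $n'$ and $p'$ as well. The infimum is nondecreasing in $N$, so the limit exists. By definition, and by complexification in the real case, codes with $n\le\rho p$ have coherence at least $\nu_\infty(\rho)-o(1)$ as their size grows. Lemma~\ref{lem:inner} and (\ref{eq:rankin}) show that $\nu_\infty(m)=1/\sqrt m$ for integers $m\ge2$.

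\begin{thm}\label{thm:transfer}
For $\rho\ge2$ and $0<\eps\le1/4$, there are constants $C=C(\rho,\eps)$ and $N=N(\eps)$ such that, for both fields and all $K\ge2$,
\[
\nu^*(n,p,K)\le\nu_\infty(\rho)+\eps
\qquad\text{whenever}\qquad n\ge(1+\eps)\rho p\ \text{ and }\ p\ge C\lceil\ln K\rceil^{N}.
\]
\end{thm}

\begin{IEEEproof}
Use the parameters (\ref{eq:params}) and the same outer code as above. Choose $N$ planes $F_1,\dots,F_N$ in some $\G_{n',p'}(\C)$ with $n'\le\rho p'$ and coherence at most $\nu_\infty(\rho)+\eps/2$. This choice does not depend on $K$. Apply Theorem~\ref{thm:concat} with $F_{x,c}=F_c$ and $\nu_1=1$.

The resulting coherence is at most $\nu_\infty(\rho)+\eps/2+\eps/7$. This is less than one, because $\nu_\infty(\rho)\le1/\sqrt2$. The dimensions satisfy $n_0=(qr)^Nn'$ and $n_0/p_0\le(1+\eps/2)\rho$. With $C=2q^Nn'/\eps$ we have $2n_0\le\eps p\le\eps\rho p/2$, and Lemma~\ref{lem:pad} finishes the proof.
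\end{IEEEproof}

Finally, we show that the dimension of the planes cannot be much smaller than $\ln K$. The argument is Welch's tensor power method \cite{Welch,DHC}, applied to planes.

\begin{thm}\label{thm:converse}
Let $n\ge2p$, $p\ge64$ and $0\le\eps\le1/32$. If $\nu^*(n,p,K)\le(1+\eps)\sqrt{p/n}$, then
\[
\ln K\le\big(16\eps p+3\sqrt p+3\big)\ln\frac np .
\]
\end{thm}

\begin{IEEEproof}
Let $s=\lceil16\eps p+3\sqrt p\,\rceil+1$, so that $s-1\le p$. Take a code of size $K$ and coherence $\nu\le(1+\eps)\sqrt{p/n}$. The $s$th symmetric powers of its planes have dimension $a=\binom{p+s-1}{s}$, lie in a space of dimension $b=\binom{n+s-1}{s}$, and have coherence at most $\nu^s$. For $0\le i\le p$,
\[
\frac{1+i/p}{1+i/n}\ge1+\frac i{2p+i}\ge1+\frac{i}{3p}\ge e^{i/(4p)}.
\]
Hence
\[
\frac ab=\prod_{i=0}^{s-1}\frac{p+i}{n+i}\ \ge\ \Big(\frac pn\Big)^s\exp\frac{s(s-1)}{8p}\ \ge\ \Big(\frac pn\Big)^se^{2s\eps+9/8}.
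\]
If $K\ge2b/a$, then (\ref{eq:rankin}) gives $\nu^{2s}\ge a/(2b)>(p/n)^se^{2s\eps}$, a contradiction. Therefore $K<2b/a\le(n/p)^{s+1}$.
\end{IEEEproof}

For a fixed ratio covered by Corollary~\ref{cor:tight} and small fixed $\eps$, the smallest $p$ that allows $K$ planes within a factor $(1+\eps)^2$ of $\sqrt{p/n}$ is thus between a constant multiple of $\ln K$ and a constant power of $\ln K$.

\section{Application to Noncoherent MIMO Systems}

This section shows that the packing bounds determine how much noise a unitary space-time code can tolerate when nothing is known about the channel.

Consider a system with $p$ transmit antennas, $L_R$ receive antennas, and a channel that stays constant for $n$ symbol periods. In unitary space-time modulation \cite{HM}, message $x$ is sent as an $n\times p$ matrix $\mathbf X_x$ with orthonormal columns. The received block is
\[
\mathbf Y=\mathbf X_x\mathbf H+\mathbf W,
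\]
where $\mathbf H\in\C^{p\times L_R}$ is nonzero and unknown at both ends. No distribution is assumed for $\mathbf H$, so correlated and rank-deficient channels are included. Let $\mathcal C$ be the code formed by the column spaces of the $\mathbf X_x$. Define the \emph{noise margin} $\sigma(\mathcal C)$ as the largest $\sigma$ such that the receiver can always recover $x$ from $\mathbf Y$ when $\|\mathbf W\|_F^2<\sigma\|\mathbf H\|_F^2$.

\begin{cor}\label{cor:mimo}
Every code satisfies $\sigma(\mathcal C)=(1-\nu(\mathcal C))/2$. Under the hypotheses of Corollary~\ref{cor:tight}, the largest margin $\sigma^*$ of a code of size $K$ therefore obeys
\[
\frac{1-(1+\eps)^2\sqrt{p/n}}2\ \le\ \sigma^*\ \le\ \frac{1-(1-\eps)\sqrt{p/n}}2 .
\]
\end{cor}

\begin{IEEEproof}
Write $\nu=\nu(\mathcal C)$ and $\sigma=(1-\nu)/2$. For $x\ne y$, and channels $\mathbf H,\mathbf H'$ with Frobenius norms $h,h'$,
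\[
\|\mathbf X_x\mathbf H-\mathbf X_y\mathbf H'\|_F^2\ge h^2+h'^2-2\nu hh'
=\sigma(h+h')^2+(1-\sigma)(h-h')^2 .
\]
By the triangle inequality, no $\mathbf Y$ is at distance less than $\sqrt\sigma\,h$ from $\mathbf X_x\mathbf H$ and less than $\sqrt\sigma\,h'$ from $\mathbf X_y\mathbf H'$. Thus $\sigma(\mathcal C)\ge\sigma$.

Conversely, take unit vectors $\mathbf u,\mathbf v$ in two different planes of the code with $\mathbf u^\dagger\mathbf v=\nu$. Let $\mathbf Y$ have first column $(\mathbf u+\mathbf v)/2$ and all other columns zero. This block arises from either message, with a channel of norm one and noise of energy $\|\mathbf u-\mathbf v\|^2/4=\sigma$. Hence $\sigma(\mathcal C)\le\sigma$. The bounds on $\sigma^*$ follow from Corollary~\ref{cor:tight}.
\end{IEEEproof}

Table~\ref{tab} compares the optimal margin with that of random codes. The entries are limits in which first $p\to\infty$ and then $n/p$ decreases to $m$. The optimal value is approached by codes carrying a positive power of $p$ bits per block. By (\ref{eq:random}), a random code does no better than the second row even when it has only two codewords. Near $n=2p$ its margin vanishes, while the optimal margin stays positive.

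\begin{table}[h]
\caption{Limiting noise margins}\label{tab}
\centering
\begin{tabular}{l|cccc}
$m$ & $2$ & $3$ & $4$ & $8$\\ \hline
optimal codes, $(1-1/\sqrt m)/2$ & $0.146$ & $0.211$ & $0.250$ & $0.323$\\
random codes, $(1-2\sqrt{m-1}/m)/2$ & $0$ & $0.029$ & $0.067$ & $0.169$\\
gain in dB & $\infty$ & $8.7$ & $5.7$ & $2.8$
\end{tabular}
\end{table}

The same codes apply to block-sparse recovery. Block orthogonal matching pursuit recovers every signal with fewer than $(1+1/\nu)/2$ active blocks \cite{EKB}. For large $n/p$, Corollary~\ref{cor:tight} makes this coherence guarantee asymptotically the best possible, and twice its value for random blocks, for dictionaries with stretched-exponentially many blocks.

\section{Conclusion}

This paper treats packings of the Grassmann manifold in the spectral distance, in a range where the Gilbert--Varshamov bound gives no information. A concatenation theorem turns a small optimal code into a nearly optimal code of stretched-exponential size. As a result, the Rankin bound is asymptotically tight for such sizes when $n/p$ is large or slightly above an integer, although exact equality is limited to polynomial sizes. This also determines the worst-case noise margin of noncoherent MIMO signaling in that range. The best power of $\ln K$ in Theorem~\ref{thm:main}, and the value of $\nu_\infty(\rho)$ at non-integer $\rho$, are not determined here.

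\begin{thebibliography}{99}
\bibitem{HM} B. M. Hochwald and T. L. Marzetta, ``Unitary space-time modulation for multiple-antenna communications in Rayleigh flat fading,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{DLR} W. Dai, Y. Liu, and B. Rider, ``Quantization bounds on Grassmann manifolds of arbitrary dimensions and MIMO communications with feedback,'' in \emph{Proc. IEEE GLOBECOM}, 2005.
\bibitem{EKB} Y. C. Eldar, P. Kuppinger, and H. B\"olcskei, ``Block-sparse signals: Uncertainty relations and efficient recovery,'' \emph{IEEE Trans. Signal Process.}, vol. 58, 2010.
\bibitem{DHST} I. S. Dhillon, R. W. Heath, T. Strohmer, and J. A. Tropp, ``Constructing packings in Grassmannian manifolds via alternating projection,'' \emph{Exp. Math.}, vol. 17, 2008.
\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, ``Equi-isoclinic subspaces of Euclidean spaces,'' \emph{Indag. Math.}, vol. 35, 1973.
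\bibitem{CHS} J. H. Conway, R. H. Hardin, and N. J. A. Sloane, ``Packing lines, planes, etc.: Packings in Grassmannian spaces,'' \emph{Exp. Math.}, vol. 5, 1996.
\bibitem{Wachter} K. W. Wachter, ``The limiting empirical measure of multiple discriminant ratios,'' \emph{Ann. Statist.}, vol. 8, 1980.
\bibitem{Collins} B. Collins, ``Product of random projections, Jacobi ensembles and universality problems arising from free probability,'' \emph{Probab. Theory Related Fields}, vol. 133, 2005.
\bibitem{Bodmann} B. G. Bodmann, ``Random fusion frames are nearly equiangular and tight,'' \emph{Linear Algebra Appl.}, vol. 439, 2013.
\bibitem{FIJM} M. Fickus, J. W. Iverson, J. Jasper, and D. G. Mixon, ``Totally symmetric Grassmannian codes,'' arXiv:2406.19542.
\bibitem{IO} J. W. Iverson and K. R. O, ``Dimension-counting bounds for equi-isoclinic subspaces,'' arXiv:2511.20642.
\bibitem{FGI} M. Fickus, E. Gomez-Leos, and J. W. Iverson, ``Radon--Hurwitz Grassmannian codes,'' arXiv:2404.06417.
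\bibitem{CTX} R. Calderbank, A. Thompson, and Y. Xie, ``On block coherence of frames,'' \emph{Appl. Comput. Harmon. Anal.}, vol. 38, 2015, arXiv:1307.7544.
\bibitem{FKN} M. Farkas, J. Kaniewski, and A. Nayak, ``Mutually unbiased measurements, Hadamard matrices, and superdense coding,'' arXiv:2204.11886.
\bibitem{CRSV} R. Chao, B. W. Reichardt, C. Sutherland, and T. Vidick, ``Overlapping qubits,'' in \emph{Proc. ITCS}, 2017.
\bibitem{Forney} G. D. Forney, \emph{Concatenated Codes}. MIT Press, 1966.
\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018, ch. 4.
\bibitem{FK} E. Fradkin and L. P. Kadanoff, ``Disorder variables and para-fermions in two-dimensional statistical mechanics,'' \emph{Nucl. Phys. B}, vol. 170, 1980.
\bibitem{Welch} L. R. Welch, ``Lower bounds on the maximum cross correlation of signals,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, 1974.
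\bibitem{DHC} S. Datta, S. Howard, and D. Cochran, ``Geometry of the Welch bounds,'' arXiv:0909.0206.
\end{thebibliography}

\end{document}
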